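\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\bp}{\bar p}
\newcommand{\Cap}[1]{\mathrm{cap}_{#1}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bG}{\mathbf G}
\newcommand{\Mb}{\mathfrak M^b_+(\Omega)}

\title{\bf Necessary and sufficient conditions in measure data problems with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which nonnegative bounded measures $\mu$ the problem $-\Delta u+u^p-M|\nabla u|^q=\mu$ has a nonnegative solution vanishing on the boundary of a smooth domain of $\R^N$, when $p>1$, $1<q<2$ and $M>0$. If $q<\max\{\frac{2p}{p+1},\frac N{N-1}\}$, it is necessary and sufficient that $\mu$ vanish on the sets of zero $(2,p')$-capacity. For the other values of $q$ we give a criterion which is necessary and sufficient up to a constant factor in front of $\mu$, and which is valid up to the boundary. The only exception is $q=\frac{2p}{p+1}$, $p>\frac N{N-2}$ with $M$ below a threshold: there the criterion remains sufficient, and we show that it is not necessary for small $M$. We also characterize the removable sets when $q<\frac{2p}{p+1}$.

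\smallskip\noindent{\it Mathematics Subject Classification:} 35J62, 35R06, 31C15.

\noindent{\it Keywords:} Elliptic equations, measure data, Bessel capacities, trace inequalities, removable singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded smooth domain, let $p>1$, $1<q<2$, $M>0$, and set
\[
\CL u=-\Delta u+u^p-M|\nabla u|^q .
\]
We ask which compact sets are removable for the nonnegative solutions of $\CL u=0$ and, above all, for which $\mu$ in the cone $\Mb$ of nonnegative bounded measures one can solve
\begin{equation}\label{P}
\CL u=\mu\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om .
\end{equation}
A {\it solution} is a nonnegative $u\in W^{1,q}_0(\Om)\cap L^p(\Om)$ satisfying the equation in $\mathcal D'(\Om)$. The weak formulation then extends to all test functions in $C^1(\bOm)$ which vanish on $\partial\Om$. If a solution exists, $\mu$ is called {\it admissible}. We denote by $\Cap{k,s}$ the capacity associated with $W^{k,s}(\R^N)$, and $\mu\ll\Cap{k,s}$ means that $\mu$ vanishes on its null sets.

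For the Emden-Fowler operator ($M=0$) both questions were answered by Baras and Pierre \cite{BP}, after the work of Brezis and V\'eron \cite{BV} on isolated singularities. A compact set is removable if and only if its $\Cap{2,p'}$-capacity is zero, and $\mu$ is admissible if and only if $\mu\ll\Cap{2,p'}$. For the Riccati operator $-\Delta u-M|\nabla u|^q$ the relevant condition is $\mu\le C\,\Cap{1,q'}$. It goes back to Maz'ya and Verbitsky \cite{MV} and to Hansson, Maz'ya and Verbitsky \cite{HMV}. In bounded domains and for $q<2$, it is sufficient if $C$ is small and necessary if $\mu$ has compact support; see \cite{Ph,NP}. Grenon, Murat and Porretta \cite{GMP} showed that a linear term of order zero can replace the smallness of the data in suitable Lebesgue classes.

The closest work to ours is that of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV1}. They proved (Theorem 1.3 there) that $c\mu$ is admissible for small $c>0$ provided
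\begin{equation}\label{old}
\mu(E)\le C\min\{\Cap{2,p'}(E),\Cap{1,q'}(E)\}\quad\text{for all Borel sets }E\subset\Om .
\end{equation}
For $q<\frac{2p}{p+1}$ they also proved that a compact set of zero $\Cap{2,r'}$-capacity, for some $\frac N{N-2}<r<p$, is removable in the sense of distributions, and in the classical sense if $r\le\frac{2N}{N-2}$. In \cite{BGV2} they studied isolated singularities, including those governed by the eikonal equation $u^p=M|\nabla u|^q$ when $q>\frac{2p}{p+1}$. The latter motivated the barrier in Section \ref{s:suff}.

We replace these sufficient conditions by characterizations. The first one concerns removability.

\begin{theorem}\label{T1}
Let $q<\frac{2p}{p+1}$ and let $F\subset\Om$ be compact with $|F|=0$. If $\Cap{2,p'}(F)=0$, every nonnegative solution $u\in C^2(\Om\setminus F)$ of $\CL u=0$ extends to a $C^2$ solution in $\Om$. If $\Cap{2,p'}(F)>0$, some such $u$ has no extension solving $\CL u=0$ in $\mathcal D'(\Om)$.
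\end{theorem}

For problem \eqref{P} the dividing exponent is
\[
q_c=\max\Big\{\frac{2p}{p+1},\frac N{N-1}\Big\}.
\]
Below $q_c$ the gradient term imposes no condition at all, not even on the size of $\mu$.

\begin{theorem}\label{T2}
If $q<q_c$, a measure $\mu\in\Mb$ is admissible if and only if $\mu\ll\Cap{2,p'}$.
\end{theorem}

Assume now $q_c\le q<2$, so that $N\ge3$. Put $\delta(x)=\mathrm{dist}(x,\partial\Om)$ and
\[
\bp=\max\Big\{p,\frac{Nq}{N-q}\Big\},\quad P=\frac q{2-q},\quad \beta=\frac{2-q}{q-1},\quad\gamma=\frac q{\bp-q},\quad\kappa=\bp\gamma .
\]
These exponents satisfy
\begin{equation}\label{exp}
q<\bp\le P,\qquad q'=\beta+2\le\gamma+2\le\kappa\le N,\qquad (\gamma+1)q=\kappa,\qquad \beta P=q',
\end{equation}
and $\kappa=N$ if and only if $q\ge\frac{Np}{N+p}$. We call a ball $B$ {\it $K$-good} for $\mu$ if
\[
\int_\Om|\psi|^{q'}\delta\,d\mu\le K\int_\Om|\nabla\psi|^{q'}\delta\,dx\quad\text{for all }\psi\in C^1_c(B).
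\]
The ball may cross $\partial\Om$. Well inside $\Om$ this is a local form of the Riccati condition. Define
\begin{gather*}
r(y,s)=\min\big\{s^{\kappa/q'},\ \tfrac14\delta(y)+s^{\gamma/\beta}\big\},\\
\rho_K(x)=\sup\big\{s\in(0,1]:\ B_{r(y,s)}(y)\text{ is $K$-good for all }y\in\bOm\cap B_s(x)\big\},
\end{gather*}
with $\sup\emptyset=0$. A ball contained in a good ball is good, so $\rho_K$ is $1$-Lipschitz on $\R^N$. Finally, let
\begin{equation}\label{J}
J_K(\mu)=\int_\Om r(x,\rho_K(x))^{-q'}dx\ \asymp\ \int_\Om\Big(\rho_K^{-\kappa}+\big(\delta+\rho_K^{\gamma/\beta}\big)^{-q'}\Big)dx .
\end{equation}
The idea is as follows. A small ball which is not good forces the solution to reach some height $t$, and the eikonal balance keeps it at that height over a distance $t^{-1/\gamma}$. The first term in \eqref{J} is the cost of this plateau in $L^{\bp}$. The second is the cost in $W^{1,q}$ of descending from it to $0$ on $\partial\Om$. Our main result is the following.

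\begin{theorem}\label{T3}
Let $q_c\le q<2$. There exist $K_0,K_1>0$ depending on $N,p,q,M,\Om$, and $M^*>0$ depending on $N,p,\Om$, such that the following holds for every $\mu\in\Mb$.

\noindent{\rm(i)} If $\mu\ll\Cap{1,q'}$ and $J_{K_0}(\mu)<\infty$, then $\mu$ is admissible.

\noindent{\rm(ii)} If $\mu$ is admissible, then $\mu\ll\Cap{1,q'}$. Moreover $J_{K_1}(\mu)<\infty$, except possibly when
\begin{equation}\label{E}
q=\frac{2p}{p+1},\qquad p>\frac N{N-2}\qquad\text{and}\qquad M<M^* .
\end{equation}
\end{theorem}

Theorems \ref{T2} and \ref{T3} contain the existence theorem of \cite{BGV1} (see Section \ref{s:cor}). They also identify exactly the measures for which its conclusion holds.

\begin{corollary}\label{C1}
Let $q_c\le q<2$, exclude \eqref{E}, and let $\mu\in\Mb$.

\noindent{\rm(i)} The measure $c\mu$ is admissible for some $c>0$, or equivalently for all small $c>0$, if and only if $\mu\ll\Cap{1,q'}$ and $J_K(\mu)<\infty$ for some $K$. It is admissible for all $c>0$ if and only if $\mu\ll\Cap{1,q'}$ and $J_K(\mu)<\infty$ for all $K>0$.

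\noindent{\rm(ii)} If $q\ge\frac{Np}{N+p}$, then $c\mu$ is admissible for some $c>0$ if and only if, for some $C$,
\begin{equation}\label{trace}
\int_\Om|\psi|^{q'}\delta\,d\mu\le C\int_\Om\big(|\nabla\psi|^{q'}+|\psi|^{q'}\big)\delta\,dx\quad\text{for all }\psi\in C^1(\bOm).
\end{equation}
\end{corollary}

The last statement shows that the different regimes are really distinct. It involves the constant $m^*=(p+1)\big(\frac{(N-2)p-N}{2p}\big)^{p/(p+1)}$ of \cite{BGV1}.

\begin{corollary}\label{C2}
Let $q_c\le q<2$.

\noindent{\rm(i)} There is a compactly supported $\mu\in\Mb$ with $\mu\le C\,\Cap{2,p'}$, no positive multiple of which is admissible.

\noindent{\rm(ii)} If $q<\frac{Np}{N+p}$, $x_0\in\Om$ and $0<a<N$, then $c|x-x_0|^{-a}$ is admissible for every $c>0$.

\noindent{\rm(iii)} If $q>\frac N{N-1}$, there is $f\ge0$, belonging to $L^s(\Om)$ for all $s<N/q'$, such that $J_K(f)=\infty$ for all $K$. Outside \eqref{E} no positive multiple of $f$ is admissible. If $q=\frac{2p}{p+1}$ and $M<m^*$, all of them are.
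\end{corollary}

By (i), the range in Theorem \ref{T2} is optimal, and the endpoint $q=\frac{2p}{p+1}$ has to be removed from \cite[Corollary 1.5]{BGV1}. The data in (ii) violate \eqref{old} as soon as $a>q'$. By (iii), the restriction \eqref{E} cannot be dropped: $M^*\ge m^*$, and when $q=\frac{2p}{p+1}$ and $p>\frac N{N-2}$ no criterion independent of $M$ can exist. We do not have a characterization in the case \eqref{E}, and we do not know whether one can take $M^*=m^*$.

\section{Removable singularities}

The letters $c$ and $C$ stand for positive constants which may change from line to line.

\subsection{{\it A priori} estimates}

\begin{lemma}\label{L:reg}
Let $q<\frac{2p}{p+1}$, let $G$ be open, and let $0\le u\in W^{1,q}_{loc}(G)\cap L^p_{loc}(G)$ solve $\CL u=0$ in $\mathcal D'(G)$. Then $u\in C^2(G)$, and there is $v\in C^2(G)$ such that $u\le v\le2u$ and $-\Delta v+c_1v^p\le c_2$, where $c_1,c_2>0$ depend only on $p,q,M$.
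\end{lemma}

\begin{proof}
Fix $\epsilon>0$ with $(1+\epsilon)\frac q{2-q}<p$. Let $\Psi(0)=0$, $\Psi'(s)=2-(1+s)^{-\epsilon}$ and $v=\Psi(u)$. Since $\Delta u\in L^1_{loc}$, mollification and Fatou's lemma give
\[
-\Delta v+\Psi''(u)|\nabla u|^2\le\Psi'(u)(M|\nabla u|^q-u^p)\le2M|\nabla u|^q-u^p .
\]
By Young's inequality, $2M|\nabla u|^q\le\frac12\Psi''(u)|\nabla u|^2+C(1+u)^{(1+\epsilon)q/(2-q)}$. Hence
\[
-\Delta v+\tfrac12\Psi''(u)|\nabla u|^2+c_1v^p\le c_2 .
\]
It follows that $u$ is locally bounded and $\nabla u\in L^2_{loc}$. If $\nabla u\in L^s_{loc}$ with $s\ge2$, then $u\in W^{2,s/q}_{loc}\cap L^\infty_{loc}$, so $\nabla u\in L^{2s/q}_{loc}$ by the Gagliardo-Nirenberg inequality. As $q<2$, iteration and Schauder estimates give $u\in C^2(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\Cap{2,p'}(F)=0$ and let $G$ be open with $F\subset G\Subset\Om$. As in \cite{BP}, there are $\phi_n\in C^\infty_c(G)$ with $0\le\phi_n\le1$, $\phi_n=1$ near $F$ and $\phi_n\to0$ in $W^{2,p'}$. Then $\nabla\phi_n\to0$ in $L^{2p'}$ by the Gagliardo-Nirenberg inequality. Put $\eta_n=1-\phi_n$.

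Take $v$ from Lemma \ref{L:reg} and $k>\max_{\partial G}v$ with $c_1k^p\ge c_2$. The function $z=(v-k)_+$ vanishes near $\partial G$ and satisfies $-\Delta z+c_1z^p\le0$ in $G\setminus F$. Testing with $\eta_n^{2p'}$ and using H\"older's inequality,
\[
\int_Gz^p\eta_n^{2p'}dx\le C\int_G\big(|\Delta\phi_n|^{p'}+|\nabla\phi_n|^{2p'}\big)dx\to0 .
\]
Hence $u\le k$ in $G\setminus F$. For $\varphi\in C_c^\infty(G)$, multiply $\CL u=0$ by $u\eta_n^2\varphi^2$. Since $u$ is bounded and $q<2$, we find that $\eta_n\varphi\nabla u$ is bounded in $L^2$. As $\nabla\eta_n\to0$ in $L^2$, we get $u\in W^{1,2}_{loc}(G)$, and testing with $\varphi\eta_n$ gives $\CL u=0$ in $\mathcal D'(G)$. By Lemma \ref{L:reg}, $u\in C^2(\Om)$.

If $\Cap{2,p'}(F)>0$, the capacitary measure $\mu\ne0$ of $F$ satisfies $\mu\ll\Cap{2,p'}$. Theorem \ref{T2}, whose proof does not use this section, gives a solution $u$ of \eqref{P}. It is $C^2$ outside $F$ by Lemma \ref{L:reg}. Since $|F|=0$, any extension of $u|_{\Om\setminus F}$ coincides with $u$ a.e., and $\CL u=\mu\ne0$. \qed

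\section{Measure data}

We use the following known facts; see \cite{BP,Po}.

\smallskip\noindent(a) For a bounded measure $\nu$, let $\bG[\nu]$ be the unique $v\in W^{1,1}_0(\Om)$ with $-\Delta v=\nu$. The operator $\bG$ is compact into $W^{1,s}_0(\Om)$ for $s<\frac N{N-1}$, and $\int_{\{|v|<k\}}|\nabla v|^2\le k\|\nu\|$. If $\nu\in L^1(\Om)$, then $\int_{\{0<v<k\}}|\nabla v|^2\le\int\min\{v_+,k\}\,\nu$.

\smallskip\noindent(b) For $\nu\in\Mb$, the equation $-\Delta v+v^p=\nu$ has a nonnegative solution $S(\nu)\in W^{1,1}_0\cap L^p$ if and only if $\nu\ll\Cap{2,p'}$. It is unique, and $\|S(\nu)^p-S(\nu')^p\|_{L^1}\le\|\nu-\nu'\|$. Consequently, if $\mu\ll\Cap{2,p'}$, the map $f\mapsto S(\mu+f)$ is continuous and compact from $L^1_+$ to $W^{1,1}_0$.

\smallskip We put $\zeta=\bG[1]$. Then $\zeta\asymp\delta$ in $\Om$ and $\nabla\zeta\ne0$ on $\partial\Om$.

\subsection{Supersolutions}

The next result is in the spirit of Alaa and Pierre \cite{AP}.

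\begin{proposition}\label{P:super}
Let $0\le W\in W^{1,q}_0(\Om)\cap L^p(\Om)$ satisfy $-\Delta W=\mu+g$ with $\mu\in\Mb$ and $g\in L^1(\Om)$. If $g+W^p\ge2M|\nabla W|^q-A$ a.e.\ for some constant $A$, then $\mu$ is admissible.
\end{proposition}

\begin{proof}
{\it Step 1.} The function $h=\frac1{2M}\log(1+b\zeta)$ satisfies $-\Delta h=\frac b{2M(1+b\zeta)}+2M|\nabla h|^2$. Distinguishing $b\zeta\le\sqrt b$ from $b\zeta>\sqrt b$, we see that $-\Delta h+h^p\ge2M|\nabla h|^q+A$ for large $b$. Replacing $W$ by $W+h$, we may assume that $g+W^p\ge M|\nabla W|^q$. In particular $\mu\ll\Cap{2,p'}$ by (b).

{\it Step 2.} The map $f\mapsto\min\{n,M|\nabla\min\{S(\mu+f),W\}|^q\}$ is continuous and compact on the subset $\{0\le f\le n\}$ of $L^1$. Let $f_n$ be a fixed point and $u_n=S(\mu+f_n)$. On $\{u_n>W\}$ we have $-\Delta(u_n-W)=f_n-g-u_n^p\le W^p-u_n^p\le0$. By (a), $u_n\le W$, and therefore $f_n=\min\{n,M|\nabla u_n|^q\}$.

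{\it Step 3.} The function $v_n=W-u_n$ satisfies $0\le v_n\le W$ and $-\Delta v_n+f_n\le|g|+W^p$. By (a),
\[
\frac1k\int_{\{v_n<k\}}|\nabla v_n|^2+\int_{\{v_n\ge k\}}f_n\le\int_\Om(|g|+W^p)\min\{W/k,1\}=:\epsilon_k,
\]
and $\epsilon_k\to0$ as $k\to\infty$. Hence, for every Borel set $E$,
\[
\int_Ef_n\le\epsilon_k+2M\int_E|\nabla W|^q+2M|E|^{1-q/2}(k\epsilon_k)^{q/2},
\]
so $\{f_n\}$ is equi-integrable. Along a subsequence, $u_n\to u$ in $W^{1,1}_0$, and $u_n\to u$, $\nabla u_n\to\nabla u$ a.e. Then $f_n\to M|\nabla u|^q$ and $u_n^p\to u^p$ in $L^1$, and $u$ solves \eqref{P}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Necessity follows from (b) applied to $\mu+M|\nabla u|^q$. Conversely, let $\mu\ll\Cap{2,p'}$.

{\it The case $q<\frac{2p}{p+1}$.} Let $f\in L^1_+$, $\nu=\mu+f$ and $u=S(\nu)$. We use the level set argument of \cite{B6}. By (a) and (b),
\[
|\{|\nabla u|>s\}|\le|\{u\ge k\}|+s^{-2}\int_{\{u<k\}}|\nabla u|^2\le\|\nu\|(k^{-p}+2ks^{-2}).
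\]
Choosing $k=s^{2/(p+1)}$ gives $\int|\nabla u|^a\le C\|\nu\|^{a(p+1)/(2p)}$ for every $1\le a<\frac{2p}{p+1}$. For $a=q$ the exponent is less than $1$, so $f\mapsto M|\nabla S(\mu+f)|^q$ maps a large ball of $L^1_+$ into itself. By (b) and the bound for some $a>q$, this map is continuous and compact. Schauder's theorem gives a solution.

{\it The case $\frac{2p}{p+1}\le q<\frac N{N-1}$.} Here $(N-2)p<N$. As in \cite{GMP}, we exploit a linear term of order zero. For $\lambda>0$ and $\nu\in\Mb$, let $w=R_\lambda\nu\in W^{1,1}_0$ solve $-\Delta w+\lambda w=\nu$. Then $w\ge0$, $w\in L^p$, $\lambda\|w\|_{L^1}\le\|\nu\|$ and $\|\Delta w\|\le2\|\nu\|$. The compactness in (a) implies $\|\nabla R_\lambda\nu\|_{L^q}\le\epsilon_\lambda\|\nu\|$ with $\epsilon_\lambda\to0$ as $\lambda\to\infty$. For large $\lambda$, the compact map $f\mapsto2M|\nabla R_\lambda(\mu+f)|^q$ thus has a fixed point $f$ in the unit ball of $L^1_+$. Since $s^p-\lambda s$ is bounded below for $s\ge0$, Proposition \ref{P:super} applies with $W=R_\lambda(\mu+f)$ and $g=f-\lambda W$. \qed

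\subsection{Proof of Theorem \ref{T3}: necessity}

In this subsection $C$ depends only on $N,p,q,\Om$, while $C'$ may also depend on $M$ and on the parameter $L$ introduced below.

For $y\in\bOm$ and $0<s\le s_0$, let $Q_s(y)=\{z\in\Om\cap B_s(y):\delta(z)>s/8\}$. We fix $s_0=s_0(\Om)$ so small that the sets $\Om\cap B_s(y)\cap\{\delta>h\}$, $0\le h\le s/8$, are all star-shaped with respect to one ball of radius $s/16$ contained in $Q_s(y)$. Poincar\'e's inequality holds in each of them with constant $Cs$. We integrate it in $h$, and note that on $\Om\cap B_s(y)$ the weight $\min\{\delta,s/8\}$ is comparable to a constant multiple of $\delta$. For $a\in\{q,q'\}$ this gives
\begin{equation}\label{poin}
\int_{\Om\cap B_s(y)}|f|^a\delta\le Cs^a\int_{\Om\cap B_s(y)}|\nabla f|^a\delta\quad\text{if $f$ vanishes on half of }Q_s(y).
\end{equation}
Applying this with $s=Cr$, we get, for small $r$,
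\begin{equation}\label{fried}
\int_\Om|\psi|^{q'}\delta\le Cr^{q'}\int_\Om|\nabla\psi|^{q'}\delta\quad\text{for }\psi\in C^1_c(B_r(y)).
\end{equation}
We call $Q_s(y)$ and $Q_{s'}(y')$ {\it adjacent} if $s/2\le s'\le s$ and $|y-y'|\le s/4$. Their intersection then has measure at least $cs^N$. So the means of a function $f$ over them differ by at most $Cs$ times the sum of the means of $|\nabla f|$.

Let $u$ solve \eqref{P}. By Sobolev's inequality $u\in L^{\bp}(\Om)$. Testing with $\psi^{q'}$, where $\psi\ge0$ has compact support in $\Om$, and using Young's inequality,
\begin{equation}\label{test}
\int\psi^{q'}d\mu+\frac M2\int|\nabla u|^q\psi^{q'}\le CM^{1-q'}\int|\nabla\psi|^{q'}+\int u^p\psi^{q'} .
\end{equation}
If $E\subset\Om$ is compact and $\Cap{1,q'}(E)=0$, we take $0\le\psi_n\le1$, equal to $1$ on $E$ and tending to $0$ in $W^{1,q'}$, and obtain $\mu(E)=0$. Thus $\mu\ll\Cap{1,q'}$.

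For $\tau\ge1$ put $u_\tau=\min\{u,\tau\}$. Kato's inequality gives $-\Delta u_\tau\ge M|\nabla u_\tau|^q-\tau^{\bp}$. Hence $u_\tau$ satisfies \eqref{test} with $\mu$ replaced by $0$ and $u^p$ by $\tau^{\bp}$. Covering $Q_s(y)$ by a bounded number of balls of radius $s/20$, we obtain
\begin{equation}\label{osc}
\frac s{|Q_s(y)|}\int_{Q_s(y)}|\nabla u_\tau|\le C\big(M^{-1/(q-1)}s^{-\beta}+sM^{-1/q}\tau^{\bp/q}\big).
\end{equation}

Given $L>0$, let $\sigma(\tau)=L\tau^{-1/\beta}$. We say that $y\in\bOm$ has property $D_t$ if
\[
|\{u>\tau\}\cap Q_{\sigma(\tau)}(y)|\le\tfrac12|Q_{\sigma(\tau)}(y)|\quad\text{for }\tau=t,2t,4t,\dots
\]
The first lemma shows that this property makes the absorption negligible.

\begin{lemma}\label{L:good}
There is $\epsilon_0=\epsilon_0(N,p,q,\Om)>0$, and for each $L>0$ there are $t_L\ge1$ and $K_1$, independent of $u$ and $\mu$, with the following property. Let $t\ge t_L$, $y\in\bOm$,
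\[
L^qt^{\bp-P}\le\epsilon_0M\qquad\text{and}\qquad r\le\min\{t^{-\bp/q'},\tfrac14\delta(y)+\sigma(t)\}.
\]
If every point of $\bOm\cap B_r(y)$ has property $D_t$, then $B_r(y)$ is $K_1$-good.
\end{lemma}

\begin{proof}
We choose $t_L$ so that $r$ and $\sigma(t)$ are small compared with $s_0$. Let $\psi$ be the absolute value of a function in $C^1_c(B_r(y))$, and put
\[
X=\int_\Om|\nabla u|^q\psi^{q'}\delta,\qquad Y=\int_\Om|\nabla\psi|^{q'}\delta,\qquad I_a=\int_\Om u^a\psi^{q'}\delta .
\]

{\it Step 1.} We claim that, for $a\in\{\bp,P\}$,
\begin{equation}\label{sob}
I_a\le Ct^ar^{q'}Y+Ct^{a-P}(L^qX+L^{q'}Y).
\end{equation}
Only $D_t$ is used here, so by truncation we may assume that $u$ is bounded. Let $t_j=2^jt$. Cover $\bOm\cap\operatorname{supp}\psi$ by balls of radius $\sigma(t_j)$ centred in this set, with bounded overlap. In each of them \eqref{poin} applies to $f=(u_{t_{j+1}}-t_j)_+\psi^{q'-1}$. We sum over the balls, multiply by $t_j^{a-q}$ and use $\sigma(t_j)^q=L^qt_j^{q-P}$:
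\[
t_j^a\int_{\{u>t_{j+1}\}}\psi^{q'}\delta\le CL^qt_j^{a-P}\int_{\{t_j<u<t_{j+1}\}}|\nabla u|^q\psi^{q'}\delta+CL^qt_j^{a-P+q}\int_{\{u>t_j\}}\psi^{q'-q}|\nabla\psi|^q\delta .
\]
Now $a\le P$ and $a-P+q=(a-P)(q-1)+a(2-q)$. Summing over $j\ge0$,
\[
I_a\le Ct^a\int\psi^{q'}\delta+CL^qt^{a-P}X+CL^qt^{(a-P)(q-1)}\int\big(u^a\psi^{q'}\big)^{2-q}\big(|\nabla\psi|^{q'}\big)^{q-1}\delta .
\]
The last term is at most $\frac12I_a+CL^{q'}t^{a-P}Y$, and \eqref{sob} follows from \eqref{fried}. Taking $a=\bp$ and using $u^p\le1+u^{\bp}$, we get
\begin{equation}\label{abs}
\int_\Om u^p\psi^{q'}\delta\le C\epsilon_0MX+C'Y .
\end{equation}

{\it Step 2: $\delta(y)\ge4\sigma(t)$.} Then $r\le\delta(y)/2$, so $\delta\asymp\delta(y)$ on the ball. Multiplying \eqref{test} by $\delta(y)$ and using \eqref{abs} with $\epsilon_0$ small, we obtain $\int\psi^{q'}\delta\,d\mu\le C'Y$.

{\it Step 3: $\delta(y)<4\sigma(t)$.} Then $r\le2\sigma(t)$, so $t^Pr^{q'}\le C'$, and \eqref{sob} gives $I_P\le C'(X+Y)$. Because $q<2$, Hardy's inequality $\int_0^\infty|f|^qs^{1-q}ds\le C\int_0^\infty|f'|^qs\,ds$ holds for functions $f$ vanishing for large $s$. We apply it to $u\psi^{q'-1}$ along the normals to $\partial\Om$:
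\[
H:=\int_\Om(u/\delta)^q\psi^{q'}\delta\le CX+C\int_\Om u^q\psi^{q'-q}|\nabla\psi|^q\delta\le C(X+I_P+Y)\le C'(X+Y).
\]
Testing \eqref{P} with $\zeta\psi^{q'}$ and using $-\Delta\zeta=1$,
\[
\int\zeta\psi^{q'}d\mu+M\int|\nabla u|^q\zeta\psi^{q'}=\int(\zeta\nabla u-u\nabla\zeta)\cdot\nabla(\psi^{q'})+\int u\psi^{q'}+\int u^p\zeta\psi^{q'} .
\]
By H\"older's inequality and \eqref{fried}, the first two terms on the right are at most $C(X+H)^{1/q}Y^{1/q'}\le\epsilon_0MX+C'Y$. The third is estimated by \eqref{abs}. For small $\epsilon_0$ the terms in $X$ are absorbed on the left, and again $\int\psi^{q'}\delta\,d\mu\le C'Y$.
\end{proof}

The second lemma derives $D_t$ from a single mean value of $u$.

\begin{lemma}\label{L:prop}
There is $\epsilon=\epsilon(N,p,q,\Om)>0$ such that the following holds with
\[
L=\epsilon^{-1/\beta}M^{-1/(2-q)},\qquad R(\tau)=\epsilon M^{1/q}\tau^{-1/\gamma}.
\]
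Let $t\ge1$, $x\in\bOm$ and $\sigma(t)\le s\le R(t)\le s_0$. If the mean of $u$ over $Q_s(x)$ is at most $t/4$, then every $y\in\bOm\cap B_{R(t)/4}(x)$ has property $D_t$.
\end{lemma}

\begin{proof}
With this notation the right-hand side of \eqref{osc} equals
\begin{equation}\label{osc2}
C\epsilon\tau\big((\sigma(\tau)/s)^\beta+s/R(\tau)\big).
\end{equation}
Join $Q_s(x)$ to $Q_{R(t)}(x)$, then to $Q_{R(t)}(y)$, then to $Q_{\sigma(t)}(y)$, by a chain of adjacent sets whose radii lie in $[\sigma(t),R(t)]$ and vary geometrically. By \eqref{osc2} the mean of $u_t$ changes by at most $C\epsilon t$ along the whole chain. For small $\epsilon$, its mean over $Q_{\sigma(t)}(y)$ is thus at most $t/2$. This gives the required inequality for $\tau=t$.

Suppose that it holds for some $\tau\ge t$. Then $z=(u_{2\tau}-\tau)_+$ vanishes on half of $Q_{\sigma(\tau)}(y)$. Since $\beta\le\gamma$, we have $\sigma(\tau)\le R(\tau)$. Poincar\'e's inequality and \eqref{osc2} at the level $2\tau$ bound the mean of $z$ over this set by $C\epsilon\tau$. A chain of bounded length leads to $Q_{\sigma(2\tau)}(y)$, over which the mean of $z$ is therefore at most $C\epsilon\tau\le\tau/2$. As $z=\tau$ on $\{u>2\tau\}$, the inequality holds for $2\tau$.
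\end{proof}

\noindent{\it End of the proof of (ii).} Suppose first that $q=\frac N{N-1}$, so that $\bp=P=N/\beta$. Choose $L^q=\epsilon_0M$. We have $|Q_{\sigma(\tau)}(y)|\ge cL^N\tau^{-P}$, while $|\{u>\tau\}|=o(\tau^{-P})$. So for large $t$ every point has property $D_t$. By Lemma \ref{L:good}, $\rho_{K_1}$ is bounded below, and $J_{K_1}(\mu)<\infty$.

Let now $q>\frac N{N-1}$, and take $L$ from Lemma \ref{L:prop}. Since $(\sigma(t)/R(t))^q=\epsilon^{-q}M^{-1}L^qt^{\bp-P}$, both lemmas can be used for all $t$ beyond some $t_*\ge1$, provided that
\[
M^{-1}L^qt^{\bp-P}\le\min\{\epsilon_0,\epsilon^q\}\quad\text{for large }t .
\]
This is true if $\bp<P$. If $\bp=P$, then $q=\frac{2p}{p+1}$ and $p>\frac N{N-2}$. The left-hand side then equals $\epsilon^{-q/\beta}M^{-1-P}$, and the inequality holds for $M\ge M^*$. This defines $M^*$.

Write $\rho=\rho_{K_1}$. Fix $c'\in(0,1)$, independent of $t\ge1$, so small that $s_1=c't^{-1/\gamma}$ satisfies $s_1\le R(t)/8$, $s_1^{\kappa/q'}\le t^{-\bp/q'}$ and $s_1^{\gamma/\beta}\le\sigma(t)$. The two lemmas show that, for $t\ge t_*$,
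\begin{equation}\label{low}
\rho(x)\ge c't^{-1/\gamma}\quad\text{if the mean of $u$ over $Q_s(x)$ is at most $t/4$ for some }s\in[\sigma(t),R(t)].
\end{equation}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator, functions being extended by $0$. Taking $t=t_*+C\mathcal Mu(x)$ in \eqref{low}, we get
\[
\rho^{-\kappa}\le C'(t_*+\mathcal Mu)^{\bp}\in L^1(\Om).
\]
Next let $\Phi=\mathcal M(u/\delta)$, which belongs to $L^q$ by Hardy's inequality in $W^{1,q}_0(\Om)$. Take $t=t_*+C'\Phi(x)^{2-q}$ with $C'$ large. If $\delta(x)\le\sigma(t)$, the mean of $u$ over $Q_{\sigma(t)}(x)$ is at most $C\sigma(t)\Phi(x)$. This is at most $t/4$, because $1+1/\beta=1/(2-q)$, so \eqref{low} applies. Hence in all cases $\delta(x)+\rho(x)^{\gamma/\beta}\ge t^{-1/\beta}/C'$, and
\[
\big(\delta+\rho^{\gamma/\beta}\big)^{-q'}\le C'(t_*^P+\Phi^q)\in L^1(\Om).
\]
Thus $J_{K_1}(\mu)<\infty$. \qed

\subsection{Proof of Theorem \ref{T3}: sufficiency}\label{s:suff}

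Let $m$ be the measure $\delta\,dx$ on the whole of $\R^N$. It is doubling, with $m(B_s(x))\asymp s^N(s+\delta(x))$. For a measure $\omega\ge0$ set
\[
\bN[\omega](x)=\int_0^\infty\frac{\omega(B_s(x))}{m(B_s(x))}\,ds .
\]
By \cite{GW}, the Green function of $\Om$ satisfies
\[
G(x,y)+|x-y|\,|\nabla_xG(x,y)|\le C\min\{|x-y|^{2-N},\delta(y)|x-y|^{1-N}\}.
\]
Therefore, for $\nu\in\Mb$,
\begin{equation}\label{green}
|\nabla\bG[\nu]|\le C\bN[\delta\nu],\qquad\bG[\nu](x)\le C\int_0^\infty s\,\frac{(\delta\nu)(B_s(x))}{m(B_s(x))}\,ds .
\end{equation}
The next lemma is a weighted, localized version of estimates of Maz'ya and Verbitsky \cite{MV}. Its first step is a form of the Muckenhoupt-Wheeden inequality \cite{MW}, proved by the usual principal cube argument.

\begin{lemma}\label{L:pot}
Let $B$ be a ball of radius $r\le1$, let $\lambda\in\Mb$ be concentrated on $B$, and let $\omega=\delta\lambda$ satisfy
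\begin{equation}\label{Tr}
\int|\psi|^{q'}d\omega\le K\int\big(|\nabla\psi|^{q'}+r^{-q'}|\psi|^{q'}\big)dm\quad\text{for all }\psi\in C^1_c(\R^N).
\end{equation}
Put $g=\bN[\omega]^q\chi_{\Om\cap2B}$. Then, with $C=C(N,q,\Om)$ and for all $x$ and $s$,
\begin{gather*}
\omega(B_s(x))\le CKs^{-q'}m(B_s(x)),\qquad\int_{B_s(x)}g\,dm\le CK^qs^{-q'}m(B_s(x)),\\
\bN[g\,m]\le CK^{q-1}\bN[\omega],\qquad\int_\Om g\,dx\le CK^{q-1}\|\lambda\| .
\end{gather*}
\end{lemma}

\begin{proof}
{\it Step 1.} We show that
\begin{equation}\label{testing}
\int_{2B}\bN[\omega]^q\,dm\le CK^{q-1}\|\omega\| .
\end{equation}
On $2B$ we have $\bN[\omega]\le C\sum_Q\ell(Q)\omega(3Q)m(Q)^{-1}\chi_Q$, the sum being over the dyadic cubes of side $\ell(Q)<8r$. Let $f\ge0$ be bounded and supported in $2B$, and let $f_Q$ be its $m$-mean over $Q$. Call {\it principal} the largest of these cubes and then, recursively, the maximal subcubes $Q$ of a principal cube $T$ such that $f_Q>2f_T$. Removing these subcubes from $T$ leaves a set $E_T$. The sets $E_T$ are disjoint and $m(E_T)\ge m(T)/2$.

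If $T$ is the smallest principal cube containing $Q$, then $f_Q\le2f_T$. Moreover $\sum_{Q\subset T}\ell(Q)\omega(3Q)\le C\ell(T)\omega(3T)$. Hence
\[
\int f\,\bN[\omega]\,dm\le C\int\psi\,d\omega,\qquad\psi=\sum_Tf_T\,\ell(T)\phi_T,
\]
where $\phi_T$ is smooth, $\chi_{3T}\le\phi_T\le\chi_{5T}$ and $|\nabla\phi_T|\le C/\ell(T)$. For any finite partial sum, $|\nabla\psi|+\psi/r\le C\sum_Tf_T\chi_{5T}$. If $h\ge0$ and $\mathcal M_m$ is the maximal operator relative to $m$, then
\[
\sum_Tf_T\int_{5T}h\,dm\le C\sum_T\int_{E_T}\mathcal M_mf\,\mathcal M_mh\,dm\le C\|f\|_{L^{q'}(m)}\|h\|_{L^q(m)} .
\]
By duality, \eqref{Tr} and H\"older's inequality, $\int\psi\,d\omega\le C\|\omega\|^{1/q}K^{1/q'}\|f\|_{L^{q'}(m)}$. This proves \eqref{testing}, which also holds for every restriction of $\omega$.

{\it Step 2.} Let $a(x,s)=\omega(B_s(x))/m(B_s(x))$. For $s\le r$, a cut-off function in \eqref{Tr} gives $a(x,s)\le CKs^{-q'}$. For $s>r$ the same bound follows from $\|\omega\|\le CKr^{-q'}m(B)$ and $q'\le N$, since $m(B)\le C(r/s)^Nm(B_s(x))$ when the two balls meet. Consequently $h(s)=\int_s^\infty a(x,\tau)d\tau$ satisfies $h(s)\le CKs^{1-q'}$, and
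\[
h(s)^q=q\int_s^\infty h(\tau)^{q-1}a(x,\tau)\,d\tau\le CK^{q-1}\int_s^\infty a(x,\tau)\frac{d\tau}\tau .
\]
On $B_s(x)$ we have $\bN[\omega]\le\bN[\omega\chi_{B_{2s}(x)}]+Ch(s)$. We apply \eqref{testing} to $\omega\chi_{B_{2s}(x)}$ and use $a(x,2s)\le C\int_{2s}^{4s}a(x,\tau)\frac{d\tau}\tau$. This yields
\begin{equation}\label{key}
\frac1{m(B_s(x))}\int_{B_s(x)}g\,dm\le CK^{q-1}\int_s^\infty a(x,\tau)\frac{d\tau}\tau .
\end{equation}
The second assertion follows at once, and the third by integration in $s$. For the last one, take $s=\delta(x)/4$ in \eqref{key} and integrate over $x\in\Om$. If $y\in B_\tau(x)$ and $\tau\ge\delta(x)/4$, then $\delta(y)\le5\tau$. Since $m(B_\tau(x))\ge c\tau^{N+1}$,
\[
\int_\Om g\,dx\le CK^{q-1}\int_\Om\int_{\delta(y)/5}^\infty\frac{d\tau}{\tau^2}\,d\omega(y)\le CK^{q-1}\|\lambda\| .\qedhere
\]
\end{proof}

\noindent{\it Proof of (i).} Let $\mu\ll\Cap{1,q'}$ and $J_K(\mu)<\infty$, where $K\le1$ will be taken small. Write $\rho=\rho_K$, $V(x)=r(x,\rho(x))^{-q'}$ and $Z=\{x\in\bOm:\rho(x)=0\}$. Then $V\in L^1(\Om)$ and $|Z|=0$. As $\kappa\ge q'$,
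\[
\epsilon^{-q'}|\Om\cap\{\rho<\epsilon\}|\le\int_{\Om\cap\{\rho<\epsilon\}}\rho^{-\kappa}\to0\quad\text{as }\epsilon\to0 .
\]
So $(2-2\rho/\epsilon)_+\to0$ in $W^{1,q'}(\Om)$. Hence $\Cap{1,q'}(Z\cap\Om)=0$ and $\mu(Z\cap\Om)=0$.

\smallskip{\it Step 1: local supersolutions.} The function $\tilde r(x)=r(x,\rho(x))/(100(1+\gamma/\beta))$ is $\frac1{100}$-Lipschitz. By Vitali's lemma, $\bOm\setminus Z$ is covered by balls $B_i=B_{r_i}(x_i)$ with $x_i\in\bOm\setminus Z$ and $r_i=\tilde r(x_i)$, such that the balls $4B_i$ have bounded overlap. We have $r_i^{-q'}\asymp V$ on $4B_i$, and $2B_i$ is $K$-good. Write $\mu=\sum\mu_i$ with $\mu_i\ge0$ concentrated on $B_i$. Multiplying $\psi$ by a cut-off function, we see that $\omega_i=\delta\mu_i$ satisfies \eqref{Tr} with constant $CK$. Let $g_i$ be the corresponding function of Lemma \ref{L:pot}.

Let $\Lambda>0$, to be fixed below, and $v_i=\bG[\mu_i+\Lambda g_i]$. Assume $\Lambda K^{q-1}\le1$. The constants $C$ in this step are then independent of $\Lambda$ and $K$. By \eqref{green} and Lemma \ref{L:pot},
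\[
|\nabla v_i|\le C\bN[\omega_i],\qquad v_i\le C\inf_{\tau>0}\big(\tau\bN[\omega_i]+K\tau^{-\beta}\big)\le CK^{q-1}\bN[\omega_i]^{2-q},
\]
where we have split the second integral in \eqref{green} at $s=\tau$, as in Hedberg \cite{He}. Outside $2B_i$ we have $\bN[\omega_i]\le CKr_i^{1-q'}$, hence $|\nabla v_i|+v_i/r_i\le CKr_i^{1-q'}$.

Let $w_i=\phi_iv_i$, where $\phi_i\in C_c^\infty(4B_i)$ is a standard cut-off function equal to $1$ on $2B_i$. Then $-\Delta w_i=\mu_i+\Lambda g_i+e_i$, with
\[
|e_i|\le CKV\chi_{4B_i},\qquad|\nabla w_i|^q+w_i^P\le C(g_i+KV\chi_{4B_i}).
\]
Now $\sum\|g_i\|_{L^1}\le C\|\mu\|$, $V\in L^1$, and the overlap is bounded. So $w=\sum w_i$ converges in $W^{1,q}_0\cap L^P$, and $|\nabla w|^q\le C_*(\sum g_i+KV)$. We fix $\Lambda=4MC_*$ and obtain
\begin{equation}\label{w}
-\Delta w=\mu+g,\qquad g\in L^1(\Om),\qquad g\ge4M|\nabla w|^q-C(1+M)KV .
\end{equation}
If $\kappa=N$, the integrability of $\rho^{-N}$ and the Lipschitz property force $Z=\emptyset$. Then $V$ is bounded, and Proposition \ref{P:super} with $W=w$ ends the proof. From now on $\kappa<N$, so that $\bp=p$.

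\smallskip{\it Step 2: an eikonal barrier with a boundary layer.} The construction of the regularized distance \cite[Chapter VI]{St} applies to any nonnegative $1$-Lipschitz function. It gives a smooth $\tilde\rho\asymp\rho$ on $\{\rho>0\}$ with $|\nabla\tilde\rho|+\rho|D^2\tilde\rho|\le C$. For $b\le1$ and $\Theta\ge1$, define on $\bOm\setminus Z$
\[
\ell=\Theta^{-1/\beta}\tilde\rho^{\,\gamma/\beta},\qquad\xi=\zeta+\ell,\qquad U=b\,(\ell^{-\beta}-\xi^{-\beta}).
\]
Then $U\ge0$, and $U=0$ on $\partial\Om\setminus Z$. By \eqref{exp} and $\rho\le1$,
\[
|\nabla\ell|\le C\Theta^{-1/\beta},\qquad|\nabla\ell^{-\beta}|^q\le C\Theta^q\rho^{-\kappa},\qquad|\Delta\ell^{-\beta}|+\xi^{-\beta-1}|\Delta\ell|\le C\Theta\rho^{-\kappa}.
\]
Since $-\Delta\zeta=1$, it follows that
\[
-\Delta U\ge b\beta(\beta+1)\xi^{-q'}|\nabla\xi|^2-C\Theta\rho^{-\kappa},\qquad|\nabla U|^q\le Cb^q\xi^{-q'}+C\Theta^q\rho^{-\kappa}.
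\]
For large $\Theta$, $|\nabla\xi|\ge c>0$ in a fixed neighbourhood of $\partial\Om$, and outside it $\xi^{-q'}$ is bounded. As $q>1$, we can fix a small $b$ such that
\begin{equation}\label{U1}
-\Delta U-4M|\nabla U|^q\ge2c_3\xi^{-q'}-C(1+M)\Theta^q\rho^{-\kappa}-A,
\end{equation}
with $c_3>0$ and $A$ independent of the large parameter $\Theta$.

Where $\zeta\ge\ell$, we have $U\ge b(1-2^{-\beta})\ell^{-\beta}$, so $U^p\ge c\Theta^p\rho^{-\kappa}$. Where $\zeta\le\ell$, we have $\xi^{-q'}\ge c\Theta^P\rho^{-P\gamma}\ge c\Theta^p\rho^{-\kappa}$. Thus $U^p+c_3\xi^{-q'}\ge c\Theta^p\rho^{-\kappa}$ everywhere. Since $p>q$, we can fix $\Theta$ so large that \eqref{U1} gives
\begin{equation}\label{U2}
-\Delta U+U^p-4M|\nabla U|^q\ge c_3\xi^{-q'}+\rho^{-\kappa}-A\ge c_4V-A\quad\text{in }\Om\setminus Z,
\end{equation}
where $c_4>0$ depends only on $N,p,q,M,\Om$.

It remains to cross $Z$. The formulas above and \eqref{exp} show that
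\[
U^p+|\nabla U|^q+|\Delta U|+(U/\rho)^q+|\nabla U|/\rho+U/\rho^2\le CV .
\]
Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. By dominated convergence, as $\epsilon\to0$, the smooth functions $\chi(\tilde\rho/\epsilon)U$ tend to $U$ in $W^{1,q}_0\cap L^p$, and their Laplacians tend in $L^1$ to the pointwise Laplacian of $U$. So the latter is the distributional Laplacian of $U$ in $\Om$.

\smallskip{\it Step 3.} Choose $K_0\le1$ with $\Lambda K_0^{q-1}\le1$ and $C(1+M)K_0\le c_4$, where $C$ is the constant in \eqref{w}. For $K=K_0$, adding \eqref{w} and \eqref{U2} shows that $W=w+U$ satisfies the assumptions of Proposition \ref{P:super}. Hence $\mu$ is admissible. \qed

\subsection{Proof of the Corollaries}\label{s:cor}

{\it Proof of Corollary \ref{C1}.} Assertion (i) follows from Theorem \ref{T3}, because $J_K(c\mu)=J_{K/c}(\mu)$ and $J_K$ is nonincreasing in $K$.

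For any $q\in[q_c,2)$, inequality \eqref{trace} implies $\mu\ll\Cap{1,q'}$. By \eqref{fried} it also implies that, for some $K$, all small balls centred in $\bOm$ are $K$-good, so that $J_K(\mu)<\infty$. Conversely, if $\kappa=N$ and $J_K(\mu)<\infty$, then $\min_{\bOm}\rho_K>0$. All balls of some fixed radius centred in $\bOm$ are then good, and a partition of unity gives \eqref{trace}. This proves (ii). \qed

\medskip\noindent{\it Remark.} Condition \eqref{old} implies $\mu\ll\Cap{2,p'}$, and also $\int|\psi|^{q'}d\mu\le C\|\psi\|^{q'}_{W^{1,q'}(\R^N)}$ by \cite[Section 7.2]{AH}. We apply this to extensions of $\psi$ from the domains $\Om\cap\{\delta>h\}$, whose extension operators are uniformly bounded for small $h$. Integrating in $h$ gives \eqref{trace}. Hence Theorems \ref{T2} and \ref{T3}(i) contain \cite[Theorem 1.3]{BGV1}, including in the case \eqref{E}.

\medskip\noindent{\it Proof of Corollary \ref{C2}.} (i) We have $p'<q'\le\min\{2p',N\}$. There is a compact set $E\subset\Om$ with $\Cap{1,q'}(E)=0<\Cap{2,p'}(E)$: a point if $2p'>N$, and a set provided by \cite[Theorem 5.5.1]{AH} otherwise. The nonlinear potential of its $(2,p')$-capacitary measure $\mu$ is bounded on the support of $\mu$, which gives $\mu\le C\,\Cap{2,p'}$. By the first assertion of Theorem \ref{T3}(ii), no $c\mu$ is admissible.

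(ii) By \eqref{fried}, a small ball of radius $r$ is $K$-good if the density of the measure on it is at most $Kr^{-q'}/C$. Hence $\rho_K(x)\ge c_K|x-x_0|^{\max\{1,a/\kappa\}}$ in $\Om$. Since $\max\{a,\kappa\}<N$, $J_K$ is finite for every $K$, and Theorem \ref{T3}(i) applies.

(iii) Let $\{x_j\}$ be dense in a ball $B\Subset\Om$, and let $f=\sum_jj\,2^{jq'}\chi_{\Om\cap B_{2^{-j}}(x_j)}$. Then $f\in L^s$ for $1\le s<N/q'$. Any ball centred in $B$ contains $B_{2^{1-j}}(x_j)$ for infinitely many $j$, and cut-off functions for these balls show that it is not $K$-good. So $\rho_K=0$ in $B$ and $J_K(f)=\infty$ for all $K$. Outside \eqref{E}, Corollary \ref{C1} shows that no $cf$ is admissible.

Let now $q=\frac{2p}{p+1}$ and $M<m^*$. Since $m^*=(p+1)(N/q'-1)^{p/(p+1)}$, there is $s\in(1,N/q')$ with $M<M_s:=(p+1)(s-1)^{p/(p+1)}$. We show that every nonnegative $f\in L^s(\Om)$ is admissible. Schauder's theorem gives $u_n=S(\min\{f,n\}+h_n)\in C^1(\bOm)$ with $h_n=\min\{n,M|\nabla u_n|^q\}$. Let $\alpha=p(s-1)$. By the arithmetic-geometric mean inequality,
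\[
E_n:=\int\big(\alpha u_n^{\alpha-1}|\nabla u_n|^2+u_n^{p+\alpha}\big)\ge M_s\int u_n^\alpha|\nabla u_n|^q .
\]
Test the equation with $(u_n+\epsilon)^\alpha-\epsilon^\alpha$ and let $\epsilon\to0$. Since $\alpha s'=p+\alpha$, we get $E_n<\infty$ and $(1-M/M_s)E_n\le\|f\|_{L^s}E_n^{1/s'}$. So $E_n$ is bounded and $\{u_n^p\}$ is equi-integrable. Using (a) on $\{u_n<k\}$, we have for every Borel set $E$
\[
\int_Eh_n\le Ck^{-\alpha}+C|E|^{1-q/2}\big(k(1+\|h_n\|_{L^1})\big)^{q/2}.
\]
With $E=\Om$ and $k=1$ this bounds $\|h_n\|_{L^1}$, and it then shows that $\{h_n\}$ is equi-integrable. We pass to the limit as in Proposition \ref{P:super}. \qed

\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams, L. I. Hedberg, {\it Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AP} N. Alaa, M. Pierre, Weak solutions of some quasilinear elliptic equations with data measures, {\it SIAM J. Math. Anal.} 24 (1993), 23--35.
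\bibitem{BP} P. Baras, M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, {\it Ann. Inst. Fourier} 34 (1984), 185--206.
\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, {\it Ann. Scuola Norm. Sup. Pisa} 22 (1995), 241--273.
\bibitem{BGV1} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, Measure data problems for a class of elliptic equations with mixed absorption-reaction, arXiv:2103.02327.
\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, Singular solutions of some elliptic equations involving mixed absorption-reaction, arXiv:2107.13399.
\bibitem{BV} H. Brezis, L. V\'eron, Removable singularities for some nonlinear elliptic equations, {\it Arch. Rational Mech. Anal.} 75 (1980), 1--6.
\bibitem{GMP} N. Grenon, F. Murat, A. Porretta, A priori estimates and existence for elliptic equations with gradient dependent terms, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 13 (2014), 137--205.
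\bibitem{GW} M. Gr\"uter, K.-O. Widman, The Green function for uniformly elliptic equations, {\it Manuscripta Math.} 37 (1982), 303--342.
\bibitem{HMV} K. Hansson, V. G. Maz'ya, I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, {\it Ark. Mat.} 37 (1999), 87--120.
\bibitem{He} L. I. Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, {\it Ark. Mat.} 33 (1995), 81--115.
\bibitem{MW} B. Muckenhoupt, R. L. Wheeden, Weighted norm inequalities for fractional integrals, {\it Trans. Amer. Math. Soc.} 192 (1974), 261--274.
\bibitem{NP} Q.-H. Nguyen, N. C. Phuc, Good-$\lambda$ and Muckenhoupt-Wheeden type bounds in quasilinear measure datum problems, with applications, arXiv:1807.04850.
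\bibitem{Ph} N. C. Phuc, Nonlinear Muckenhoupt-Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations, arXiv:1309.1064.
\bibitem{Po} A. C. Ponce, {\it Elliptic PDEs, Measures and Capacities}, EMS Tracts in Mathematics 23, 2016.
\bibitem{St} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
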